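\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\real}{\mathbf{R}}
\newcommand{\comp}{\mathbf{C}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{proof}{\vspace{.3cm}\noindent{{\em Proof:}}}{\hfill$\Box$}

\title{Semiclassical Gevrey operators and contours of variable width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract}: We give a short proof of the results of Hitrik, Lascar, Sj\"ostrand, and Zerzeri on uniformly bounded realizations, with exponentially small remainders, of semiclassical Gevrey operators in the complex domain. We use the width of the contour as the deformation parameter, and let the perturbation of the weight grow in proportion to it. A single kernel estimate then controls both the realization and the remainder, for all Gevrey indices at once.

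\tableofcontents

\section{Introduction and statement of results}\label{int}

Pseudodifferential operators with Gevrey symbols go back to Boutet de Monvel and Kr\'ee~\cite{BoKr}. In the semiclassical setting it is often convenient to let them act on weighted spaces of entire functions, as in~\cite{Sj96},~\cite{HiSj}. Hitrik, Lascar, Sj\"ostrand, and Zerzeri showed in~\cite{HLSZ} that for a symbol of Gevrey index $s$, the weight may be perturbed by a small multiple of $h^{1-1/s}$. Up to an exponentially small error, the operator is then a uniformly bounded integral operator, obtained by integrating along a contour adapted to the new weight. Our aim is to give a simpler proof of their results. We begin with the notation.

\bigskip
\noindent
Fix $s>1$. A smooth function $g$ on $\real^m$ belongs to ${\cal G}^s_b(\real^m)$ if, for some $A,B>0$,
\begin{equation}\label{int.1}
\norm{\partial^\alpha g}_{L^\infty}\leq AB^{\abs{\alpha}}(\alpha!)^s,\quad \alpha\in\nat^m.
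\end{equation}
Fix also a strictly plurisubharmonic quadratic form $\Phi_0$ on $\comp^n$, and put
$$
\Lambda_{\Phi_0}=\left\{\left(x,\frac2i\frac{\partial\Phi_0}{\partial x}(x)\right);\ x\in\comp^n\right\}\simeq\real^{2n}.
$$
An almost holomorphic extension of $a\in{\cal G}^s_b(\Lambda_{\Phi_0})$ is a smooth extension $\widetilde a$ to $\comp^{2n}$ such that $\overline\partial\widetilde a$ vanishes to infinite order on $\Lambda_{\Phi_0}$.

\medskip
\noindent
Let $0<h\leq1$ and $\omega=h^{1-\frac1s}$. We consider weights $\Phi_1=\Phi_0+\psi$, where $\psi\in C^{1,1}(\comp^n;\real)$ and
\begin{equation}\label{int.2}
\norm{\psi}_{L^\infty}\leq\varepsilon\omega,\qquad
\norm{\nabla\psi}_{L^\infty}\leq\varepsilon\omega,\qquad
\norm{\nabla^2\psi}_{L^\infty}\leq1.
\end{equation}
Here $\varepsilon>0$ is a small constant, and the last condition means that the real gradient $\nabla\psi$ is $1$--Lipschitz. With $L(dx)$ denoting the Lebesgue measure, we write
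$$
L^2_{\Phi_j}=L^2(\comp^n,e^{-2\Phi_j/h}L(dx)),\qquad H_{\Phi_j}={\rm Hol}(\comp^n)\cap L^2_{\Phi_j},\qquad j=0,1.
$$

\medskip
\noindent
For $r\geq0$, let $f_r(z)=\overline z$ when $\abs z\leq r$, and $f_r(z)=r\overline z/\abs z$ when $\abs z>r$. The contours used in~\cite{HLSZ} are the following graphs over $y\in\comp^n$,
\begin{align}
\Gamma(x):&\quad\theta=\frac2i\frac{\partial\Phi_0}{\partial x}\left(\frac{x+y}2\right),\label{int.3}\\
\Gamma^{\Phi_j}_\mu(x):&\quad\theta=\frac2i\frac{\partial\Phi_j}{\partial x}\left(\frac{x+y}2\right)+if_\mu(x-y).\label{int.4}
\end{align}
We call $\mu>0$ the width of (\ref{int.4}). All contours carry the orientation of $\comp^n_y$ for which $dy\wedge d\theta$ is positive along $\Gamma(x)$. The realization associated with (\ref{int.4}) is
\begin{equation}\label{int.5}
\widetilde a^w_{\Gamma^{\Phi_j}_\mu}u(x)=\frac1{(2\pi h)^n}\iint_{\Gamma^{\Phi_j}_\mu(x)}
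e^{\frac ih(x-y)\cdot\theta}\,\widetilde a\left(\frac{x+y}2,\theta\right)u(y)\,dy\wedge d\theta.
\end{equation}
The same integral along $\Gamma(x)$ involves only $a$, and is the Weyl quantization $a^w_\Gamma u(x)$. It is defined at first on the space ${\cal D}$ of entire functions $u$ such that $e^{-\Phi_0/h}u$ decays rapidly, and then on $H_{\Phi_1}$ by continuity. The existence of this extension is part of the following theorem.

\begin{theo}\label{theo1}
Let $s>1$, and let $\widetilde a\in{\cal G}^s_b(\comp^{2n})$ be an almost holomorphic extension of $a\in{\cal G}^s_b(\Lambda_{\Phi_0})$. There are $\varepsilon,C>0$, depending only on $s$, $\Phi_0$, and the constants in {\rm(\ref{int.1})} for $\widetilde a$, such that the following holds whenever $0<h\leq1$, $\psi$ satisfies {\rm(\ref{int.2})}, and $\omega\leq\mu\leq1$.
\begin{itemize}
\item[{\rm(i)}] The norm of $\widetilde a^w_{\Gamma^{\Phi_1}_\mu}:L^2_{\Phi_1}\to L^2_{\Phi_1}$ is at most $C(1+h^n\mu^{-2n})$.
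\item[{\rm(ii)}] On $H_{\Phi_1}$ we have $a^w_\Gamma-\widetilde a^w_{\Gamma^{\Phi_1}_\mu}=R_\mu$, where $R_\mu$ is an integral operator with
\begin{equation}\label{int.6}
\norm{R_\mu}_{L^2_{\Phi_1}\to L^2_{\Phi_1}}\leq C\exp\left(-\frac1C\,\mu^{-\frac1{s-1}}\right).
\end{equation}
\item[{\rm(iii)}] Both $a^w_\Gamma$ and $\widetilde a^w_{\Gamma^{\Phi_1}_\mu}$ have norm at most $C$ as maps $H_{\Phi_1}\to L^2_{\Phi_1}$.
\end{itemize}
\end{theo}

\noindent
The choice $\psi=0$ is allowed. Taking $\mu=\omega$ and $\mu=h^{1/2}$, we therefore obtain the two main results of~\cite{HLSZ}, Theorems 1.1 and 1.2 there.

\begin{coro}\label{coro1}
Let $a$, $\widetilde a$ be as above, and suppose that $\norm{\nabla^k(\Phi_1-\Phi_0)}_{L^\infty}\leq h^{1-\frac1s}/C$ for $k=0,1,2$, with $C$ large enough. Then for $j=0,1$ we have on $H_{\Phi_j}$,
\begin{align}
a^w_\Gamma-\widetilde a^w_{\Gamma^{\Phi_j}_\omega}&=R,&
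\norm R_{L^2_{\Phi_j}\to L^2_{\Phi_j}}&\leq Ce^{-h^{-1/s}/C},&&s>1,\label{int.7}\\
a^w_\Gamma-\widetilde a^w_{\Gamma^{\Phi_j}_{h^{1/2}}}&=R',&
\norm{R'}_{L^2_{\Phi_j}\to L^2_{\Phi_j}}&\leq Ce^{-h^{-1/(2s-2)}/C},&&s>2.\label{int.8}
\end{align}
In both cases the realization is ${\cal O}(1):H_{\Phi_j}\to L^2_{\Phi_j}$.
\end{coro}

\noindent
In the introduction of~\cite{HLSZ}, the differences in (\ref{int.7}), (\ref{int.8}) are written as small operators on $L^2_{\Phi_j}$. This has to be read as above: the remainder is small on all of $L^2_{\Phi_j}$, and it agrees with the difference on holomorphic functions. That is the form in which the identity is derived in~\cite{HLSZ} and used in~\cite[Section 2]{Xi}. On non-holomorphic functions the difference of the two integrals need not be small, even for $a=1$; see Subsection \ref{compl}.

\medskip
\noindent
Our hypotheses are slightly weaker than those of~\cite{HLSZ}. We impose no support condition on $\widetilde a$, the Hessian of $\psi$ need not tend to $0$ with $h$, and the restriction $s\leq2$ of~\cite[Theorem 1.1]{HLSZ} is absent. The last point can also be deduced by combining Theorems 3.1, 3.3, and 3.4 of that paper. For $s>2$ and $\mu=\omega$, we claim uniform boundedness on the holomorphic subspace only.

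\bigskip
\noindent
The proof in~\cite{HLSZ} consists of three successive deformations,
$$
\Gamma\longrightarrow\Gamma^{\Phi_0}_\omega\longrightarrow\Gamma^{\Phi_1}_\omega\longrightarrow\Gamma^{\Phi_1}_{h^{1/2}},
$$
the last one being used when $s>2$. Each has its own remainder estimate, and the realizations are estimated separately. The main step is the first one. There $f_\omega$ is multiplied by $t\in[0,1]$, and the kernel of the remainder is maximized over $t$ in three regions of $\abs{x-y}$.

\medskip
\noindent
We use instead one family of contours: for $0\leq r\leq1$, the contour of width $r$ associated with the weight $\Phi_0+\min(1,r/\omega)\psi$. It starts at $\Gamma$ and passes through every $\Gamma^{\Phi_1}_\mu$ with $\mu\geq\omega$. For $r>0$ each of its members is again of the form (\ref{int.4}), with a weight perturbation whose gradient is small compared with the width. The estimate which bounds the realization thus also bounds its derivative with respect to $r$, and the remainder is the integral of this derivative. No further kernel estimate is needed, there is no maximization over the deformation parameter, and the value $s=2$ plays no role.

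\medskip
\noindent
The tools themselves are not new. The combination of almost holomorphic extensions, Stokes' formula, and Schur's lemma comes from~\cite{Sj96},~\cite{HiSj}. The contours (\ref{int.4}) are due to~\cite{HLSZ}, and so is the inequality (\ref{def.6}) below for the widths $\omega$ and $h^{1/2}$. That paper also varies the width between two positive values, with the weight fixed (Theorem 3.4), and absorbs a negative power of a deformation parameter into a flat factor when estimating a scalar oscillatory integral (Proposition 3.8). Our contribution is the family of contours, in which the width and the perturbation of the weight tend to zero together.

\medskip
\noindent
A different approach, by time frequency analysis, is developed in~\cite{HLSZ2}. It gives the boundedness of $a^w_\Gamma$ on $H_{\Phi_1}$ when $s\geq2$ or when $a$ has compact support, and does not address the realizations. We recover its main theorem in Corollary \ref{coro2}. Both works are surveyed in~\cite{HLSZ3}, and an application to spectral estimates is given in~\cite{Xi}. For Gevrey FBI transforms on compact manifolds, see~\cite{GuJe}.

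\medskip
\noindent
The paper is organized as follows. Section \ref{ahol} contains the one fact about Gevrey functions that we need. Theorem \ref{theo1} is proved in Subsections \ref{kernel} and \ref{stokes}, and two complements are given in Subsection \ref{compl}. No result from the works cited above is used in the proofs.

\section{Flatness of almost holomorphic extensions}\label{ahol}

The estimate in this section is classical, see~\cite{Dy},~\cite[Section 2]{HLSZ}. Let $g$ be a coefficient of the form $\overline\partial\widetilde a$. Then $g\in{\cal G}^s_b(\comp^{2n})$, and $g$ vanishes to infinite order on $\Lambda_{\Phi_0}$. Suppose that ${\rm dist}(\rho,\Lambda_{\Phi_0})\leq2r$, where $r>0$. Taylor's formula at the nearest point of $\Lambda_{\Phi_0}$, together with $\alpha!\leq\abs\alpha^{\abs\alpha}$, gives constants $A_1,B_1>0$ such that $\abs{g}\leq A_1$ and
$$
\abs{g(\rho)}\leq\sum_{\abs\alpha=N}\frac{\norm{\partial^\alpha g}_{L^\infty}}{\alpha!}(2r)^N\leq A_1\left(B_1N^{s-1}r\right)^N,\quad N\geq1.
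$$
If $N\geq0$ is the integer part of $(eB_1r)^{-1/(s-1)}$, it follows that $\abs{g(\rho)}\leq A_1e^{-N}$. Hence, for some $c>0$,
\begin{equation}\label{ahol.1}
\abs{\overline\partial\widetilde a(\rho)}\leq{\cal O}(1)\exp\left(-c\,r^{-\frac1{s-1}}\right)\quad\hbox{when}\quad{\rm dist}(\rho,\Lambda_{\Phi_0})\leq2r.
\end{equation}
We now fix the constant in (\ref{int.2}) as
\begin{equation}\label{ahol.2}
\varepsilon=\frac14\min(1,c).
\end{equation}

\section{Gevrey operators along contours of variable width}\label{def}

\subsection{The family of contours and the kernel estimate}\label{kernel}

For $0\leq r\leq1$ and $x,y\in\comp^n$, we set
\begin{equation}\label{def.1}
\psi_r=\min\left(1,\frac r\omega\right)\psi,\qquad
\theta_r(x,y)=\frac2i\frac{\partial(\Phi_0+\psi_r)}{\partial x}\left(\frac{x+y}2\right)+if_r(x-y).
\end{equation}
The contour $\theta=\theta_r(x,y)$ is $\Gamma(x)$ for $r=0$, and $\Gamma^{\Phi_1}_r(x)$ for $r\geq\omega$. Let us record three properties of this family.

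\medskip
\noindent
First, $\theta_r(x,y)$ is Lipschitz in $(r,x,y)$, with a constant depending only on $\Phi_0$. Indeed, $f_r(z)$ is the projection of $\overline z$ onto the closed ball of radius $r$ centered at $0$, so it is $1$--Lipschitz in $z$ and in $r$. The same is true of $\nabla\psi_r(z)$, by (\ref{int.2}).

\medskip
\noindent
Second, (\ref{int.2}), (\ref{ahol.2}), and the identity $\abs{2\partial_x\psi_r}=\abs{\nabla\psi_r}$ give
\begin{equation}\label{def.2}
\norm{\nabla\psi_r}_{L^\infty}\leq\frac r4,\qquad
{\rm dist}\left(\left(\frac{x+y}2,\theta_r\right),\Lambda_{\Phi_0}\right)\leq\abs{\theta_r-\theta_0}\leq2r.
\end{equation}

\medskip
\noindent
Third,
\begin{equation}\label{def.3}
\frac2h\norm{\psi-\psi_r}_{L^\infty}\leq\frac c2\,r^{-\frac1{s-1}},\quad 0<r\leq1.
\end{equation}
The left hand side vanishes for $r\geq\omega$, and for $r<\omega$ it is at most $2\varepsilon\omega/h=2\varepsilon\omega^{-1/(s-1)}$.

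\begin{prop}\label{prop1}
For $0<r\leq1$ and $b\in L^\infty(\comp^n\times\comp^n)$, let
\begin{equation}\label{def.4}
K_r(b)u(x)=h^{-n}\int e^{\frac ih(x-y)\cdot\theta_r(x,y)}\,b(x,y)\,u(y)\,L(dy).
\end{equation}
Then, with $C_n$ depending only on $n$,
\begin{equation}\label{def.5}
\norm{K_r(b)}_{L^2_{\Phi_1}\to L^2_{\Phi_1}}\leq C_n\left(1+h^nr^{-2n}\right)e^{\frac2h\norm{\psi-\psi_r}_{L^\infty}}\norm b_{L^\infty}.
\end{equation}
\end{prop}

\begin{proof}
Write $\Phi=\Phi_0+\psi_r$, $z=x-y$, $m=(x+y)/2$, and $F_r(z)=z\cdot f_r(z)=\abs z\min(\abs z,r)$. With the scalar product of $\real^{2n}$, we have
$$
{\rm Re}\,(iz\cdot\theta_r)-\Phi(x)+\Phi(y)=-F_r(z)+\int_{-1/2}^{1/2}\langle\nabla\Phi(m)-\nabla\Phi(m+tz),z\rangle\,dt.
$$
The contribution of $\Phi_0$ to the integrand is odd in $t$, and integrates to $0$. By (\ref{int.2}) and (\ref{def.2}), we have $\abs{\nabla\psi_r(m)-\nabla\psi_r(m+tz)}\leq\frac12\min(\abs z,r)$. Therefore
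\begin{equation}\label{def.6}
{\rm Re}\,(iz\cdot\theta_r)-\Phi(x)+\Phi(y)\leq-\frac12F_r(z),\quad 0\leq r\leq1.
\end{equation}
Since $\Phi_1-\Phi=\psi-\psi_r$, the kernel of $e^{-\Phi_1/h}K_r(b)e^{\Phi_1/h}$ has modulus at most
\begin{equation}\label{def.7}
e^{\frac2h\norm{\psi-\psi_r}_{L^\infty}}\norm b_{L^\infty}\,h^{-n}e^{-F_r(x-y)/2h}.
\end{equation}
Young's convolution inequality now gives (\ref{def.5}), because
$$
h^{-n}\int e^{-F_r(z)/2h}L(dz)\leq h^{-n}\int\left(e^{-\abs z^2/2h}+e^{-r\abs z/2h}\right)L(dz)\leq C_n\left(1+h^nr^{-2n}\right).
$$
\end{proof}

\subsection{Stokes' formula and the proof of Theorem \ref{theo1}}\label{stokes}

Let $\omega\leq\mu\leq1$. By the Lipschitz bound on $\theta_\mu$, the form $dy\wedge d\theta$ equals ${\cal O}(1)L(dy)$ along $\Gamma^{\Phi_1}_\mu(x)$. Thus $\widetilde a^w_{\Gamma^{\Phi_1}_\mu}=K_\mu(b)$ with $b={\cal O}(1)$. As $\psi_\mu=\psi$, part (i) follows from (\ref{def.5}).

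\bigskip
\noindent
To prove (ii), fix $x\in\comp^n$ and $u\in{\cal D}$, and consider the $(2n,0)$--form on $\comp^{2n}_{y,\theta}$,
$$
\Omega=\frac1{(2\pi h)^n}\,e^{\frac ih(x-y)\cdot\theta}\,\widetilde a\left(\frac{x+y}2,\theta\right)u(y)\,dy\wedge d\theta.
$$
We have $d\Omega=\overline\partial\Omega$, and $\widetilde a$ is the only factor which is not holomorphic. Pulling back by the Lipschitz map $\gamma(r,y)=(y,\theta_r(x,y))$, we get
$$
\gamma^*d\Omega=h^{-n}e^{\frac ih(x-y)\cdot\theta_r(x,y)}\,b_r(x,y)\,u(y)\,dr\wedge L(dy).
$$
Here $b_r$ does not depend on $u$. It is a linear combination of the components of $\overline\partial\widetilde a$ at $((x+y)/2,\theta_r)$, with coefficients that are fixed polynomials in the first derivatives of $\gamma$ and $\overline\gamma$. These derivatives are uniformly bounded, so (\ref{ahol.1}) and (\ref{def.2}) give
\begin{equation}\label{def.8}
\abs{b_r(x,y)}\leq{\cal O}(1)\exp\left(-c\,r^{-\frac1{s-1}}\right).
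\end{equation}
Stokes' formula on $[0,\mu]\times\comp^n$ reads
\begin{equation}\label{def.9}
a^w_\Gamma u(x)-\widetilde a^w_{\Gamma^{\Phi_1}_\mu}u(x)=-\int_0^\mu K_r(b_r)u(x)\,dr=:R_\mu u(x).
\end{equation}

\medskip
\noindent
Since $\gamma$ is only Lipschitz and the domain is unbounded, we include the routine justification of (\ref{def.9}). Replace $\Omega$ by $\chi(y/T)\Omega$, where $\chi\in C^\infty_0(\comp^n)$ equals $1$ near $0$. Extend $\theta_r$ so that it is constant in $r$ on each side of $[0,\mu]$, mollify it in $y$ and then in $r$, and apply the smooth Stokes formula. Remove the two mollifications in the opposite order. At each step the maps converge uniformly, their first derivatives converge boundedly almost everywhere, and the $y$--derivatives do so also on the faces $r=0$, $r=\mu$. The formula thus passes to the limit. Finally, (\ref{def.6}) shows that $e^{i(x-y)\cdot\theta_r/h}u(y)$ decays rapidly in $y$, uniformly for $0\leq r\leq1$. We may therefore let $T\to\infty$, the term containing $d\chi$ being ${\cal O}_{x,h,u}(1/T)$.

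\medskip
\noindent
We now apply Proposition \ref{prop1} a second time. By (\ref{def.3}), (\ref{def.5}), and (\ref{def.8}),
\begin{equation}\label{def.10}
\norm{K_r(b_r)}_{L^2_{\Phi_1}\to L^2_{\Phi_1}}\leq{\cal O}(1)\,r^{-2n}\exp\left(-\frac c2\,r^{-\frac1{s-1}}\right)
\leq{\cal O}(1)\exp\left(-\frac c4\,r^{-\frac1{s-1}}\right).
\end{equation}
The last expression increases with $r$. Integrating over $0<r<\mu$ and using Minkowski's inequality, we see that $R_\mu$ is defined on all of $L^2_{\Phi_1}$ and satisfies (\ref{int.6}).

\medskip
\noindent
The space ${\cal D}$ is dense in $H_{\Phi_1}$. Indeed, for fixed $h$ we have $H_{\Phi_1}=H_{\Phi_0}$, with equivalent norms. Write $\Phi_0={\rm Re}\,q+\Phi_{\rm herm}$, with $q$ a holomorphic quadratic form and $\Phi_{\rm herm}$ positive definite Hermitian. For $u\in H_{\Phi_0}$, the homogeneous terms of the Taylor series of $e^{-q/h}u$ are orthogonal for the weight $e^{-2\Phi_{\rm herm}/h}$, so the series converges in the corresponding norm. Its partial sums, multiplied by $e^{q/h}$, belong to ${\cal D}$. In view of (i) and (\ref{int.6}), the operator $a^w_\Gamma$ and the identity (\ref{def.9}) therefore extend by continuity to $H_{\Phi_1}$. This proves (ii).

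\bigskip
\noindent
Parts (i) and (ii) with $\mu=1$ show that $a^w_\Gamma={\cal O}(1):H_{\Phi_1}\to L^2_{\Phi_1}$. The same then holds for $\widetilde a^w_{\Gamma^{\Phi_1}_\mu}=a^w_\Gamma-R_\mu$, for every $\mu\in[\omega,1]$. This gives (iii), and Theorem \ref{theo1} is proved. \hfill$\Box$

\bigskip
\noindent
{\it Remark}. About $\widetilde a$ we have used only that it is bounded, of class $C^1$, and satisfies (\ref{ahol.1}). About $\omega$ we have used only that $0<\omega\leq h^{1-1/s}$, which gives $\omega/h\leq\omega^{-1/(s-1)}$ in the proof of (\ref{def.3}). The argument thus covers the more general setting of~\cite[Theorem 3.1]{HLSZ} as well.

\subsection{Lipschitz weights and non-holomorphic functions}\label{compl}

Since (\ref{int.2}) allows a Hessian of size $1$, we also obtain~\cite[Theorem 1.2]{HLSZ2}.

\begin{coro}\label{coro2}
Let $s\geq2$, and let $a$, $\widetilde a$ be as in Theorem {\rm\ref{theo1}}. If $\psi$ is Lipschitz and satisfies the first two bounds in {\rm(\ref{int.2})}, with $\varepsilon$ small enough, then $a^w_\Gamma={\cal O}(1):H_{\Phi_1}\to H_{\Phi_1}$.
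\end{coro}

\begin{proof}
Convolve $\psi$ with a standard mollifier supported in the ball of radius $\omega$. The first two bounds in (\ref{int.2}) are preserved, and the Hessian becomes ${\cal O}(\varepsilon)$. The weight changes by at most $\varepsilon\omega^2\leq h$, so the norm changes by a bounded factor, and Theorem \ref{theo1} (iii) applies. It remains to check that $a^w_\Gamma u$ is holomorphic for $u\in{\cal D}$. The kernel $k(x,y)$ of $a^w_\Gamma$ is a smooth function of $x-y$ and $x+y$, holomorphic in the former. Hence $\partial_{\overline x}k=\partial_{\overline y}k$, and an integration by parts gives $\overline\partial(a^w_\Gamma u)=0$.
\end{proof}

\medskip
\noindent
The statement in~\cite{HLSZ2} does not mention $\widetilde a$. This makes no difference, since every $a\in{\cal G}^s_b(\Lambda_{\Phi_0})$ has an almost holomorphic extension in ${\cal G}^s_b(\comp^{2n})$, as a consequence of a theorem of Carleson~\cite{Ca}; see~\cite[Section 2]{HLSZ}.

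\bigskip
\noindent
{\it Remark}. The identity in Theorem \ref{theo1} (ii) cannot be extended to all of $L^2_{\Phi_1}$, with $a^w_\Gamma$ given by the integral along $\Gamma(x)$. Take $\Phi_1=\Phi_0=\abs x^2/2$ and $a=1$. Along $\Gamma(x)$ we have $\theta=-i(\overline x+\overline y)/2$, so that for $U\in C^\infty_0(\comp^n)$,
$$
e^{-\Phi_0(x)/h}\,a^w_\Gamma\left(e^{\Phi_0/h}U\right)(x)=\frac1{(2\pi h)^n}\int e^{\frac ih{\rm Im}\,(x\cdot\overline y)}\,U(y)\,L(dy).
$$
By Plancherel's theorem on $\real^{2n}$, this function has the same $L^2$ norm as $U$. By (\ref{def.7}) and Young's inequality, the corresponding function for the realization has $L^2$ norm ${\cal O}_{h,\mu}(1)\norm U_{L^1}$. Let $\norm U_{L^1}\to0$ with $\norm U_{L^2}=1$. It follows that the difference of the two integral operators has norm at least $1$ on $L^2_{\Phi_0}$, for every $h$ and $\mu$.

\end{document}
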